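\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\title{Precoding Based Alignment over $L$ Generic Symbol Extensions has Sum Rate $L^{o(1)}$ for Any Number of Sessions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Precoding based alignment allows each of $K$ unicast sessions to approach half of its interference-free rate, but the known schemes code over a number $L$ of symbol extensions that is at least exponential in $K^2$. We ask what sum rate remains available when $L$ is of moderate size. For generic real or complex cross gains, we prove that every linear scheme has sum rate at most $2^{C\sqrt{\log K}\,\log\log(KL)}$, where $C$ is an absolute constant. It follows that the sum rate is at most $2^{O(\sqrt{\log L}\,\log\log L)}=L^{o(1)}$ however many sessions take part. In particular, polynomially many symbol extensions give a gain of only $K^{o(1)}$ over time sharing, whereas the published converse leaves room for almost $K/2$. The proof moves the gains to special values at which many sources act as a single source. A construction from the theory of randomness extractors shows that this merging preserves a constant fraction of the signal dimensions unless the precoders have small supports, and precoders with small supports are handled by a second moment inequality. The bound carries over to network alignment with random coding coefficients in acyclic networks with delay, provided that the cross transfer functions are algebraically independent and the field characteristic is large.
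\end{abstract}

\section{Introduction}\label{sec1}
Network coding attains the capacity of multicast networks \cite{ACLY}, and the existence of a linear solution can be posed as an algebraic problem \cite{KoM}. Multiple unicast networks are much harder, and linear codes are not optimal in general networks \cite{DFZ}. This has led to a search for systematic schemes that come with a rate guarantee.

Interference alignment is one such scheme. Cadambe and Jafar \cite{CaJ} showed that each user of a $K$-user interference channel with varying gains can obtain half of its interference-free rate. Das et al.\ \cite{DVJM} carried the method to networks with three unicast sessions, where it is called Precoding Based Network Alignment (PBNA), and Meng et al.\ \cite{Meng} found the exact feasibility conditions. Bavirisetti et al.\ \cite{BGPR} treated networks with delay and without memory at the intermediate nodes. They compared their schemes by decoding delay, and proposed the extension to an arbitrary number of sessions as a direction for research.

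With many sessions, the delay is the main obstacle. The scheme of \cite{CaJ} codes over about $K^{K^2}$ independent realizations of the gains, and the variant in \cite{OzT} over about $2^{K^2}$. Time sharing needs no such diversity and has sum rate $1$. Sun and Luo \cite{SuL} asked how much alignment can gain over time sharing when only polynomially many symbol extensions are available.

The known converse results say little about this question. For $K=3$ the optimal rate is known for each number $L$ of extensions \cite{BrT}. If each session sends a single symbol in the whole block, the sum rate is at most $2$ \cite{SuL}. For general precoders and $K\ge4$, the strongest published bound that we know is that of Li and \"Ozg\"ur \cite{LiO}. It controls the speed of convergence to $K/2$, but it never falls below $(1-2^{-17})K/2$.

We show that for independent extensions the answer is $K^{o(1)}$. The paper establishes the following.
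\begin{itemize}
\item For generic cross gains and arbitrary direct gains, every linear scheme has sum rate at most $2^{C\sqrt{\log K}\log\log(KL)}$ (Theorem \ref{thm1}). The sessions may have unequal rates, and the precoders may depend on the gains in any manner.
\item The sum rate is at most $2^{O(\sqrt{\log L}\log\log L)}$ for every $K$. Thus the number of extensions needed for a sum rate $R$ grows faster than every power of $R$ (Corollary \ref{cor1}).
\item Corresponding bounds hold for multiple antennas and for asymmetric complex signaling (Corollary \ref{cor2}). They also hold for PBNA with random block time-varying coefficients, in large characteristic, when the cross transfer functions are algebraically independent (Corollary \ref{cor3}).
\end{itemize}
Table \ref{tab1} places these results next to the earlier ones.

\begin{table}[htbp]
\centering
\caption{Converse results for linear alignment over $L$ generic extensions}\label{tab1}
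\begin{tabular}{|c|c|c|}
\hline
Reference & Setting & Sum rate\\ \hline
\cite{BrT} & $K=3$ & $\frac32-\Theta(1/L)$\\ \hline
\cite{SuL} & one symbol per session & $\le2$\\ \hline
\cite{LiO} & $K\ge4$, equal rates & $\le\frac K2\left(1-2^{-17}\min\left\{L^{-1/4},\,2^{(K-2)(K-3)/4}L^{-1/2}\right\}\right)$\\ \hline
Theorem \ref{thm1} & any $K$, any rates & $\le2^{C\sqrt{\log K}\log\log(KL)}$\\ \hline
Corollary \ref{cor1} & any $K$, any rates & $\le2^{O(\sqrt{\log L}\log\log L)}$\\ \hline
\end{tabular}
\end{table}

Several of our tools come from other subjects. The rescaling of subspaces is the method of Kempf and Ness \cite{KeN}, Barthe \cite{Bar} and Forster \cite{For}. Lubotzky and Zelmanov \cite{LuZ} bounded dimensions through Frobenius norms of projections. Wigderson and Zuckerman \cite{WiZ} used extractors to go beyond eigenvalue bounds in graphs, and our plan has the same outline. The merging lemma adapts Trevisan's extractor \cite{Tre}, which is built on the generator of Nisan and Wigderson \cite{NiW}. We use the weak designs of \cite{RRV}, and the analysis is modeled on the proof that this extractor tolerates quantum side information \cite{DPVR} and on sequential decoding \cite{Wil}. Sparsity of precoders also plays a role in \cite{LiO}. The new ingredient is a repeated specialization of the gains, which turns a generic instance into a generic instance with far fewer sources.

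Section \ref{sec2} describes the model. Section \ref{sec3} passes to pairs of families of subspaces and bounds those with small supports. Section \ref{sec4} develops the merging step, and Section \ref{sec5} states the bound on the sum rate. Section \ref{sec6} treats other channels and networks with delay, and Section \ref{sec7} lists open questions. The proofs are collected in the appendices.

{\em Notations:} We write $[n]=\{1,\dots,n\}$, and $\log$ is to the base $2$. For a vector $x$ indexed by a finite set $X$ and for $\Lambda\subseteq X$, we put $x(\Lambda)=\sum_{l\in\Lambda}x_l$. The indicator vector of $\Lambda$ is $\one_\Lambda$, and $\one=\one_X$. The entries of a matrix $P$ are $P(l,l')$. Its operator, Frobenius and trace norms are $\|P\|$, $\|P\|_2$ and $\|P\|_1$. Projection matrices are always orthogonal projections. A sign matrix is a diagonal matrix with diagonal entries $\pm1$.

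\section{System Model}\label{sec2}
Source $S_i$ communicates with destination $T_i$, for $i\in[K]$, over $L$ symbol extensions. If $S_i$ sends $x_i\in\C^L$, then $T_j$ receives $\sum_iM_{ij}x_i$, where
\[
M_{ij}=\mathrm{diag}\big(M_{ij}(1),\dots,M_{ij}(L)\big).
\]
The numbers $M_{ij}(l)$ with $i\ne j$ are the cross gains, and the others are the direct gains.

\begin{definition}
A {\em linear scheme} consists of $L\times d_i$ matrices $V_i$ and $U_i$, $i\in[K]$, such that
\begin{equation}\label{scheme}
U_j^TM_{ij}V_i=0\quad(i\ne j),\qquad\det(U_i^TM_{ii}V_i)\ne0 .
\end{equation}
Its {\em sum rate} is $R=\frac1L\sum_id_i$.
\end{definition}

Here $V_i$ is the precoder and $U_i$ is the zero-forcing decoder. Clearly $R\le K$. In a Gaussian interference channel, $R$ is the number of degrees of freedom attained by the scheme. A real scheme is a special case of a complex one.

\begin{definition}
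A finite array of complex numbers is {\em generic} if its entries are algebraically independent over $\mathbb Q$.
\end{definition}

Real or complex gains drawn from a joint density are generic with probability one.

\subsection{Families of subspaces}
Let $X$ be a finite set of coordinates, let $V$ be a subspace of $\C^X$, and let $\Lambda\subseteq X$. The {\em punctured} space $V|_\Lambda\subseteq\C^\Lambda$ is obtained by deleting the coordinates outside $\Lambda$. The {\em shortened} space $V[\Lambda]$ consists of the vectors of $V$ that vanish outside $\Lambda$. We regard it as a subspace of $\C^X$ or of $\C^\Lambda$, as convenient. By rank and nullity,
\begin{equation}\label{nullity}
\dim V|_\Lambda=\dim V-\dim V[X\setminus\Lambda].
\end{equation}
A set $A$ is {\em independent} for $V$ if $V|_A=\C^A$. It is an {\em information set} if also $|A|=\dim V$. Every independent set is an information set of some subspace of $V$. The {\em support} of $V$ is the set of coordinates at which some vector of $V$ is nonzero.

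A family $\cV=(V_i)_{i\in I}$ is punctured or shortened member by member, and $\dim\cV=\sum_i\dim V_i$. Let $N_l(\cV)$ be the number of members whose support contains $l$. The total support size is $\sigma(\cV)=\sum_lN_l(\cV)$.

\begin{definition}
A family $\cV$ {\em dominates} a nonnegative vector $x$ if $\dim\cV|_\Lambda\ge x(\Lambda)$ for all $\Lambda\subseteq X$. For a positive integer $q$, a subspace $V$ is {\em $q$-light} if $\dim V[\Lambda]\le|\Lambda|/q$ for all $\Lambda\subseteq X$.
\end{definition}

Domination is preserved by puncturing. We use two classical results of Edmonds on matroids.

\begin{lemma}[Matroid union and base packing, {\cite[Ch.~42]{Sch}}]\label{edmonds}
\begin{enumerate}
\item If $\cV$ dominates a nonnegative integer vector $x$, then there are sets $A_i$, independent for $V_i$, with $\sum_i\one_{A_i}=x$.
\item A $q$-light subspace has $q$ pairwise disjoint information sets.
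\end{enumerate}
\end{lemma}

The first part is the union theorem applied after replacing each coordinate $l$ by $x_l$ parallel copies.

\section{Aligned Pairs of Families}\label{sec3}
The direct links are used only once, in Lemma \ref{reduce}. After that, the proof deals with sources and destinations between which every link is nulled.

\begin{definition}
Families $\cV=(V_i)_{i\in I}$ and $\cU=(U_j)_{j\in J}$ of subspaces of $\C^X$ are {\em orthogonal under} an array $M=(M_{ij}(l))$ if
\[
\sum_{l\in X}u_lM_{ij}(l)v_l=0\qquad\text{for all }i\in I,\ j\in J,\ v\in V_i,\ u\in U_j .
\]
The pair $(\cV,\cU)$ is {\em aligned} if it is orthogonal under some generic array.
\end{definition}

The definition is symmetric in the two families. A pair stays aligned if members are deleted or replaced by subspaces. It also stays aligned if one family is shortened to a set $Y$ and the other is punctured to $Y$. Orthogonality under $M$ is unchanged if $V_i$ and $U_j$ are replaced by $GV_i$ and $G^{-1}U_j$, for an invertible diagonal matrix $G$.

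Any generic array is mapped to any other of the same shape by a field automorphism of $\C$. Such an automorphism preserves the dimensions of all punctured spaces. Hence we have the following principle.
\begin{itemize}
\item[(T)] If $(\cV,\cU)$ is aligned, then under {\em every} generic array there is an orthogonal pair whose members have the same dimensions, supports and information sets as those of $(\cV,\cU)$.
\end{itemize}

\begin{lemma}\label{reduce}
Let $\theta>0$. Suppose that the cross gains are generic and that a linear scheme has sum rate at least $8\theta+1$. Then there is an aligned pair $(\cV,\cU)$ on a nonempty set $X$ with $|X|\le L$, such that each family has at most $K$ members, $\cU$ dominates $\theta\one$, and $\dim\cV\ge\theta|X|$.
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-reduce}.\end{IEEEproof}

The next lemma is a form of the scaling results in \cite{KeN,Bar,For}.

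\begin{lemma}\label{scale}
Let $A_i$ be an information set of $V_i$, and let $B_j$ be an information set of $U_j$. Let $\alpha,\beta\ge0$ and $\eta>0$, and put $z=\alpha\sum_i\one_{A_i}-\beta\sum_j\one_{B_j}$. There is a positive diagonal matrix $G$ such that the projections $P_i$ onto $GV_i$ and $Q_j$ onto $G^{-1}U_j$ satisfy
\[
\Big|\alpha\sum_iP_i(l,l)-\beta\sum_jQ_j(l,l)-z_l\Big|\le\eta\qquad\text{for all }l\in X .
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-scale}.\end{IEEEproof}

The determinant condition in (\ref{scheme}) may be lost when generic gains tend to a special value. Domination can be kept, and this lets us choose the gains freely.

\begin{lemma}\label{special}
Let $(\cV,\cU)$ be aligned, and let $\cU$ dominate a nonnegative integer vector $x$. For every complex array $M^0$ of the same shape there is a pair $(\cV^0,\cU^0)$, orthogonal under $M^0$, with the following properties: $\dim V_i^0=\dim V_i$ for all $i$, the family $\cU^0$ dominates $x$, and $N_l(\cU^0)\le N_l(\cU)$ for all $l$.
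\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-special}.\end{IEEEproof}

The proof of the main theorem ends with the following inequality.

\begin{lemma}\label{support}
There is an absolute constant $C_1$ with the following property. Let $(\cV,\cU)$ be aligned on a nonempty set $X$. Let $w$ be a vector of positive integers, and let $\phi,\psi$ be positive integers. If $\cV$ dominates $\phi w$ and $\cU$ dominates $\psi w$, then
\[
\phi\psi\,w(X)\le C_1\big(\sigma(\cV)+\sigma(\cU)+|X|\log(2|X|)\big).
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-support}.\end{IEEEproof}

\begin{remark}
The left side is quadratic in the rates, and the right side is linear in the supports. The inequality is therefore strong when each subspace has dimension comparable to the size of its support. The original precoders may have total support $KL$, and then it cannot exclude rates of order $\sqrt K$. The next section removes this dependence on $K$.
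\end{remark}

\section{Merging of Sources}\label{sec4}
In this section $m\ge1$, $n\ge2$ and $\ell$ are integers, and
\begin{equation}\label{params}
2^\ell\ge64m^4\log n,\qquad D=2^{\ell^2},\qquad q=2^{5m+4}.
\end{equation}
We merge sources in groups of $2^m$. Each source of a group is multiplied by its own sign matrix, and the resulting subspaces are added. The next lemma provides a short list of sign patterns, one of which keeps a quarter of the total dimension.

\begin{lemma}\label{merge}
Let $|X|\le n$. There are sign matrices $B_a^y$ on $\C^X$, for $a\in\{0,1\}^m$ and $y\in[D]$, such that for all $q$-light subspaces $(V_a)_{a\in\{0,1\}^m}$ of $\C^X$,
\[
\max_{y\in[D]}\ \dim\Big(\sum_aB_a^yV_a\Big)\ge\frac14\sum_a\dim V_a .
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-merge}.\end{IEEEproof}

\begin{remark}
A single pattern cannot work, because one can take $V_a=B_aV$ with $V$ fixed. Some form of lightness is also needed, because a coordinate subspace is invariant under all sign matrices. The useful feature of the lemma is that $D$ can be far smaller than the group size $2^m$.
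\end{remark}

We apply the lemma to gains that are a sum of $D$ terms, one for each pattern. The effect is to replace every coordinate by $D$ copies. Below, a vector $w$ on $X$ is extended to $X\times[D]$ by $w_{(l,y)}=w_l$.

\begin{lemma}\label{round}
Let $(\cV,\cU)$ be aligned on $X$, where $|X|\le n$ and $\cV$ has $k$ members. Let $\cU$ dominate $\phi w$, where $\phi$ and the entries of $w$ are positive integers. Then there is an aligned pair $(\cV',\cU')$ in which $\cV'$ has $\lceil k/2^m\rceil$ members, $\cU'$ has as many members as $\cU$, and one of the following holds.
\begin{itemize}
\item[(a)] The pair is on $X$. We have $\dim\cV'\ge2^{-m-1}\dim\cV$ and $\sigma(\cV')\le q\dim\cV'$. The family $\cU'$ dominates $\phi w$, and $N_l(\cU')\le N_l(\cU)$.
\item[(b)] The pair is on $X\times[D]$. We have $\dim\cV'\ge\frac18\dim\cV$. The family $\cU'$ dominates $(\phi/D)w$, and $N_{(l,y)}(\cU')\le N_l(\cU)$.
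\end{itemize}
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-round}.\end{IEEEproof}

Outcome (b) divides the number of sources by $2^m$, and costs a factor of at most $8D$ in dimension per coordinate. Outcome (a) costs a factor $2^{m+1}$, but it produces small supports and is needed only once for each family. It gives a large total dimension, whereas Lemma \ref{support} asks for domination. The following lemma converts one into the other while controlling the supports.

\begin{lemma}\label{regular}
Let $K\ge2$ and $h=\lceil\log K\rceil$. Let $\cV$ be a family of at most $K$ subspaces on a nonempty set $X$, and let $w$ be a vector of positive integers. Suppose that $\dim\cV\ge\mu w(X)$ with $\mu\ge2$, and that $\sigma(\cV)\le q\dim\cV$. Write $N=(N_l(\cV))_{l\in X}$. Then there are a nonempty set $Y\subseteq X$ and real numbers $\phi\ge\mu/2$ and $t\in[\frac1{2hq},\frac1{2q}]$ such that $\cV[Y]$ dominates $\phi w+tN$ on $Y$, and
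\[
N(Y)\le2hq\,\phi\,w(Y).
\]
\end{lemma}
\begin{IEEEproof}See Appendix \ref{app-regular}.\end{IEEEproof}

\section{Bound on the Sum Rate}\label{sec5}
We apply Lemma \ref{round} repeatedly, first to the sources and then to the destinations. Each side needs at most about $(\log K)/m$ rounds. The total loss is $2^{O(m+\ell^2(\log K)/m)}$, and we choose $m$ close to $\ell\sqrt{\log K}$.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that the following holds for all $K\ge2$ and $L\ge2$. If the cross gains are generic, then for any direct gains every linear scheme has sum rate at most
\[
R^*(K,L)=2^{\,C\sqrt{\log K}\;\log\log(KL)} .
\]
\end{theorem}
\begin{IEEEproof}See Appendix \ref{app-thm1}.\end{IEEEproof}

The bound is $K^{o(1)}$ whenever $\log\log L=o(\sqrt{\log K})$. This range includes all $L$ that are polynomial or quasi-polynomial in $K$.

\begin{corollary}\label{cor1}
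There are absolute constants $C',c>0$ such that, for generic cross gains, $L\ge4$ and any $K$, every linear scheme has sum rate
\[
R\le2^{\,C'\sqrt{\log L}\;\log\log L}.
\]
If $R\ge4$, then $L\ge2^{\,c(\log R/\log\log R)^2}$.
\end{corollary}
\begin{IEEEproof}
Discard the sessions with $d_i=0$, and suppose that $K\ge2$ remain. Any $k\ge2$ of them form a scheme of sum rate at least $k/L$, so $k/L\le R^*(k,L)$. When $L$ exceeds an absolute constant, this fails for $k=L^2$. Then $K<L^2$, and Theorem \ref{thm1} gives the first claim. For the finitely many smaller $L$, the inequality fails for all large $k$, so $K$ and $R$ are bounded.

The second claim is clear if $\log L>(\log R)^2$. Otherwise $\log\log L\le2\log\log R$, and it follows from the first claim.
\end{IEEEproof}

\begin{remark}
The sum rate does grow without bound with $L$. The scheme of \cite{CaJ}, in the form stated in \cite{LiO}, attains $\frac K2\big(1-O(\nu(L/2)^{-1/\nu})\big)$ with $\nu=(K-1)(K-2)-1$. Serving a suitable number of sessions gives a sum rate of order $\sqrt{\log L/\log\log L}$. We do not close the gap between this value and Corollary \ref{cor1}, and we have not optimized the constants.
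\end{remark}

\section{Other Channels and Networks with Delay}\label{sec6}
Two standard ways of enlarging the signal space do not change the conclusion.

\begin{corollary}\label{cor2}
Let $K,L\ge2$.
\begin{enumerate}
\item Suppose that every terminal has $A$ antennas, so that $M_{ij}$ is block diagonal with $L$ blocks of size $A\times A$. If the array of all entries of the cross blocks is generic, then every linear scheme has $\frac1L\sum_id_i\le A^2R^*(K,A^2L)$.
\item Suppose that the complex cross gains have a joint density, and allow precoders and decoders that are only $\mathbb R$-linear, as in \cite{CJW}. With probability one, every such scheme carries at most $2L\,R^*(K,2L)$ real symbols.
\end{enumerate}
\end{corollary}
\begin{IEEEproof}
For the first part, use the coordinates $(l,a,b)\in[L]\times[A]^2$. Give $(l,a,b)$ the row $(l,b)$ of $V_i$, the row $(l,a)$ of $U_j$, and the $(a,b)$ entry of block $l$ as its gain. The products $U_j^TM_{ij}V_i$ are unchanged, so we obtain a scheme over $A^2L$ generic extensions.

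For the second part, extend scalars from $\mathbb R$ to $\C$. In a basis that does not depend on $(i,j)$, multiplication by $M_{ij}$ becomes $\mathrm{diag}(M_{ij},\overline{M_{ij}})$. The cross gains together with their conjugates are generic with probability one.
\end{IEEEproof}

Now consider an acyclic network with delay over a field of characteristic $p$, with $K$ sessions and one symbol per time slot at each terminal. Let $\underline\varepsilon$ be the vector of local encoding coefficients (LECs). In the block time-varying scheme of \cite{BGPR}, the LECs equal $\underline\varepsilon_l$ during block $l$. A cyclic prefix and a discrete Fourier transform split each block into frequency bins, and the sources precode across $L$ blocks separately in each bin. The bin at a root of unity $\omega$ follows the model of Section \ref{sec2} with
\[
M_{ij}(l)=M_{ij}(\underline\varepsilon_l,\omega),
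\]
where $M_{ij}(\underline\varepsilon,\omega)$ is the transfer function from $S_i$ to $T_j$.

\begin{corollary}\label{cor3}
For all $K,L\ge2$ there is $p_0$ such that the following holds for every prime $p>p_0$. Suppose that the polynomials $M_{ij}(\,\cdot\,,\omega)$, $i\ne j$, are algebraically independent over $\overline{\mathbb F}_p$. Draw the entries of $\underline\varepsilon_1,\dots,\underline\varepsilon_L$ independently and uniformly from a field $\mathbb F_{p^s}$ containing $\omega$. With probability tending to one as $s$ grows, every linear scheme in the bin $\omega$ has sum rate at most $R^*(K,L)$.
\end{corollary}
\begin{IEEEproof}See Appendix \ref{app-cor3}.\end{IEEEproof}

\begin{example}
Join each $S_i$ to a node $P_i$, each $P_i$ to each of $K$ nodes $Q_j$, and each $Q_j$ to $T_j$, with arbitrary link delays. The transfer function $M_{ij}$ is a monomial in the LECs. It contains the LEC that $Q_j$ applies to the link from $P_i$, and this LEC occurs in no other transfer function. So Corollary \ref{cor3} applies. The example also shows why the LECs are taken at random: setting the cross LECs to zero removes all interference.
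\end{example}

\section{Conclusion}\label{sec7}
Linear alignment over $L$ generic symbol extensions was shown to have sum rate $L^{o(1)}$, regardless of the number of sessions. A gain that is a fixed power of $K$ therefore needs a delay that is superpolynomial in $K$. The result concerns linear schemes only. Nonlinear schemes attain $K/2$ degrees of freedom on almost every constant real channel \cite{MGMK}.

Three questions are left open.
\begin{enumerate}
\item Is the sum rate bounded by a power of $\log L$? A shorter list in Lemma \ref{merge} would improve our factor $\log\log L$. The factor $\sqrt{\log L}$ comes from balancing the two outcomes of Lemma \ref{round}.
\item Does the bound hold in small characteristic, such as over the fields $\mathbb F_{2^s}$? Lemmas \ref{support} and \ref{merge} rely on positivity over $\C$.
\item Does it hold under block fading, where each realization of the gains is repeated many times? Such gains are not generic in our sense.
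\end{enumerate}

\appendices

\section{Proof of Lemma \ref{reduce}}\label{app-reduce}
Identify $V_i$ and $U_i$ with their column spaces. By the Cauchy--Binet formula and (\ref{scheme}), some set $B_i\subseteq[L]$ of size $d_i$ is an information set of both. Let $s_l$ be the number of $i$ with $l\in B_i$, so that $\sum_ls_l=RL$.

Put each session into a set $I$ independently with probability $1/2$, and let $J=[K]\setminus I$. Let $a_l$ be the number of $i\in I$ with $l\in B_i$. Then
\[
\mathbb E\min(a_l,s_l-a_l)=\frac{s_l}2-\mathbb E\Big|a_l-\frac{s_l}2\Big|\ge\frac{s_l-\sqrt{s_l}}2\ge\frac{s_l-1}4 .
\]
Fix $I$ with $\sum_l\min(a_l,s_l-a_l)\ge(R-1)L/4\ge2\theta L$. The families $\cV=(V_i)_{i\in I}$ and $\cU=(U_j)_{j\in J}$ are aligned, since $I$ and $J$ are disjoint. Subsets of information sets are independent, so every $X\subseteq[L]$ satisfies
\begin{equation}\label{cut}
\dim\cV|_X+\dim\cU|_{[L]\setminus X}\ge\sum_{l\in X}a_l+\sum_{l\notin X}(s_l-a_l)\ge2\theta L .
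\end{equation}
Choose $X$ to maximize $\dim\cU[X]-\theta|X|$. Comparing $X$ with $[L]$ and using (\ref{nullity}) gives $\dim\cU|_{[L]\setminus X}\le\theta L$. By (\ref{cut}), $\dim\cV|_X\ge\theta L\ge\theta|X|$, and $X$ is nonempty. For $\Lambda\subseteq X$, comparing $X$ with $X\setminus\Lambda$ gives
\[
\dim(\cU[X])|_\Lambda=\dim\cU[X]-\dim\cU[X\setminus\Lambda]\ge\theta|\Lambda| .
\]
The pair $(\cV|_X,\cU[X])$ has the required properties.\hfill\IEEEQED

\section{Proof of Lemma \ref{scale}}\label{app-scale}
For $\xi\in\mathbb R^X$ let $G=\mathrm{diag}(e^{\xi_l})$. For a subspace with basis matrix $V$, put $f_V(\xi)=\frac12\ln\det(V^*G^2V)$, with $f_V=0$ for the zero subspace. Differentiation shows that $\partial f_V/\partial\xi_l$ is the $(l,l)$ entry of $GV(V^*G^2V)^{-1}V^*G$, which is the projection onto $GV$. If $A$ is an information set of $V$, the Cauchy--Binet formula shows that $f_V(\xi)-\xi(A)$ is bounded below. Hence
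\[
F(\xi)=\alpha\sum_if_{V_i}(\xi)+\beta\sum_jf_{U_j}(-\xi)-\sum_lz_l\xi_l
\]
is smooth and bounded below. Its partial derivatives are the quantities to be bounded.

For $\delta>0$, let $\xi$ minimize $F(\xi)+\frac\delta2\|\xi\|^2$. Then $\nabla F(\xi)=-\delta\xi$ and $\frac\delta2\|\xi\|^2\le F(0)-\inf F$. So $\|\nabla F(\xi)\|^2\le2\delta(F(0)-\inf F)$, which is at most $\eta^2$ for small $\delta$.\hfill\IEEEQED

\section{Proof of Lemma \ref{special}}\label{app-special}
By Lemma \ref{edmonds}, we may replace the $U_j$ by subspaces that have information sets $B_j$ with $\sum_j\one_{B_j}=x$. Generic arrays are dense, so choose generic arrays $M^{(k)}\to M^0$.

For each $k$, apply (T), and then apply Lemma \ref{scale} with $\alpha=0$, $\beta=1$ and $\eta=1/k$. This gives projections $P_i^{(k)}$ and $Q_j^{(k)}$ with
\[
(Q_j^{(k)})^TM_{ij}^{(k)}P_i^{(k)}=0,\qquad\rank P_i^{(k)}=\dim V_i,\qquad\Big|\sum_jQ_j^{(k)}(l,l)-x_l\Big|\le\frac1k .
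\]
Moreover, the rows of $Q_j^{(k)}$ outside the support of $U_j$ are zero.

Projections of a given rank form a compact set. Pass to a subsequence along which they converge to projections $P_i^0$ and $Q_j^0$, and let $V_i^0$ and $U_j^0$ be their ranges. Orthogonality, the ranks and the zero rows pass to the limit, and $\sum_jQ_j^0(l,l)=x_l$.

For $\Lambda\subseteq X$, the principal submatrix of $Q_j^0$ on $\Lambda$ has rank $\dim U_j^0|_\Lambda$, and its eigenvalues lie in $[0,1]$. Its rank is therefore at least its trace. Summing over $j$ gives $\dim\cU^0|_\Lambda\ge x(\Lambda)$.\hfill\IEEEQED

\section{Proof of Lemma \ref{support}}\label{app-support}
By Lemma \ref{edmonds}, we may pass to subspaces that have information sets with $\sum_i\one_{A_i}=\phi w$ and $\sum_j\one_{B_j}=\psi w$. This does not enlarge any support. Let $I_l$ and $J_l$ be the index sets of the members of $\cV$ and $\cU$ whose support contains $l$.

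Draw the $M_{ij}(l)$ independently and uniformly from the unit circle. The array is generic with probability one. For $l\ne l'$, the matrix
\[
\Gamma^{ll'}=\big(M_{ij}(l)\overline{M_{ij}(l')}\big)_{i\in I_l,\,j\in J_l}
\]
has independent entries, each uniform on the unit circle. A real $a\times b$ matrix with independent mean-zero entries in $[-1,1]$ has norm at most $c_0(\sqrt a+\sqrt b+t)$ with probability at least $1-2e^{-t^2}$, where $c_0$ is absolute \cite[Theorem 4.4.5]{Ver}. Apply this to the real and imaginary parts with $t^2=\ln(8|X|^2)$, and take a union bound over $(l,l')$. We obtain a generic unimodular array such that, for all $l\ne l'$,
\[
\|\Gamma^{ll'}\|\le\kappa_l,\qquad\kappa_l^2=C_1\big(|I_l|+|J_l|+\log(2|X|)\big),
\]
for an absolute constant $C_1$.

By (T), we may assume that the pair is orthogonal under this array. Apply Lemma \ref{scale} with $\alpha=1/\phi$ and $\beta=1/\psi$, so that $z=0$. Put $s_l=\sum_iP_i(l,l)$ and $t_l=\sum_jQ_j(l,l)$. Then $\sum_ls_l=\phi w(X)$ and $t_l\ge\psi(s_l/\phi-\eta)$. By the Cauchy--Schwarz inequality and $w(X)\ge|X|$,
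\begin{equation}\label{diagpart}
\sum_ls_lt_l\ge\frac\psi\phi\sum_ls_l^2-\eta\phi\psi w(X)\ge(1-\eta)\phi\psi\,w(X).
\end{equation}

Orthogonality gives
\[
0=\sum_{i,j}\|Q_j^TM_{ij}P_i\|_2^2=\sum_{l,l'}\sum_{i,j}P_i(l,l')\,M_{ij}(l)\overline{M_{ij}(l')}\,Q_j(l,l').
\]
The terms with $l=l'$ add up to $\sum_ls_lt_l$. For $l\ne l'$, only $i\in I_l$ and $j\in J_l$ contribute. So the inner sum has modulus at most
\[
\kappa_l\Big(\sum_i|P_i(l,l')|^2\Big)^{1/2}\Big(\sum_j|Q_j(l,l')|^2\Big)^{1/2}.
\]
A projection satisfies $\sum_{l'}|P(l,l')|^2=P(l,l)$. Two more applications of the Cauchy--Schwarz inequality give
\[
\sum_ls_lt_l\le\sum_l\kappa_l\sqrt{s_lt_l}\le\Big(\sum_l\kappa_l^2\Big)^{1/2}\Big(\sum_ls_lt_l\Big)^{1/2}.
\]
Thus $\sum_ls_lt_l\le\sum_l\kappa_l^2$. Combine this with (\ref{diagpart}) and let $\eta\to0$.\hfill\IEEEQED

\section{Proof of Lemma \ref{merge}}\label{app-merge}
Put $\epsilon=1/(4m^2)$. We show that, for some $y$, the bits of $a$ can be recovered one at a time from a typical vector of $B_a^yV_a$. This forces the subspaces $B_a^yV_a$ to have a large span.

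{\em Step 1: The sign matrices.} There are sign matrices $g(z)$, $z\in\{0,1\}^\ell$, such that
\begin{equation}\label{bias}
\big|\mathbb E_z\,g(z)(l,l)\,g(z)(l',l')\big|\le\epsilon\qquad(l\ne l'),
\end{equation}
where $z$ is uniform. Indeed, choose all signs at random. By Hoeffding's inequality and (\ref{params}), a given pair $\{l,l'\}$ fails with probability at most $2\exp(-2^\ell\epsilon^2/2)<2n^{-2}$. There are fewer than $n^2/2$ pairs.

Next choose functions $\pi_1,\dots,\pi_m:[\ell]\to[\ell]$, and let $S_t\subseteq[\ell]^2$ be the graph of $\pi_t$. If $\pi_t$ is uniformly random, then $\mathbb E\,2^{|S_s\cap S_t|}=(1+1/\ell)^\ell<3$ for each fixed $S_s$. So the functions can be chosen successively to satisfy
\begin{equation}\label{design}
\sum_{s<t}2^{|S_s\cap S_t|}\le3m\qquad(t\in[m]).
\end{equation}
Identify $[D]$ with the set of binary arrays $y$ indexed by $[\ell]^2$. Let $y_t=(y(u,\pi_t(u)))_{u\in[\ell]}\in\{0,1\}^\ell$, and define
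\[
g_t^y=g(y_t),\qquad B_a^y=\prod_{t=1}^m(g_t^y)^{a_t}.
\]

{\em Step 2: Scaling.} Let the $V_a$ be $q$-light, and put $\Delta=\sum_a\dim V_a$. By Lemma \ref{edmonds}, each $V_a$ has $q$ disjoint information sets. Apply Lemma \ref{scale} to the family that lists each $V_a$ once with each of these sets, with $\alpha=1/q$, $\beta=0$ and $\eta=2^m/q$. Here $z_l\le2^m/q$. The matrix $G$ commutes with sign matrices, so we may replace $V_a$ by $GV_a$. The projections $P_a$ onto the $V_a$ then satisfy
\begin{equation}\label{flat}
\sum_aP_a(l,l)\le2^{m+1}/q\qquad(l\in X).
\end{equation}

{\em Step 3: One bit.} Fix $t\in[m]$, a suffix $b=(a_{t+1},\dots,a_m)$, and the entries of $y$ outside $S_t$. As $y_t$ varies, each $g_s^y$ with $s<t$ takes at most $2^{|S_s\cap S_t|}$ values. By (\ref{design}), all these values generate a group $\mathcal A$ of at most $2^{3m}$ sign matrices.

For $c\in\{0,1\}$, let $\rho_c$ be the sum of the $P_a$ over all $a$ with $a_t=c$ and suffix $b$. Put
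\[
\tau_c=\frac1{|\mathcal A|}\sum_{H\in\mathcal A}H\rho_cH .
\]
The positive semidefinite matrices $\tau_c$ do not depend on $y_t$, and they commute with $\mathcal A$. Also $\tau_c$ has the same diagonal as $\rho_c$, and $\rank\tau_c\le2^{3m}\rank\rho_c\le2^{3m}\tr\tau_c$.

Let $\Pi_c$ be the projection onto the range of $\tau_c$. Since $\tau_c^{1/2}=\tau_c^{1/2}\Pi_c$, the Cauchy--Schwarz inequality gives $\tau_c^{1/2}(l,l)^2\le\tau_c(l,l)\Pi_c(l,l)$. With (\ref{flat}) and $m^2\le2^{m+1}$, we get
\[
\sum_l\tau_c^{1/2}(l,l)^2\le\frac{2^{m+1}}q\rank\tau_c\le2^{-m-3}\tr\tau_c\le\epsilon\tr\tau_c .
\]
Write $g=g_t^y$, and expand the following trace in matrix entries. Use the last inequality for the diagonal terms and (\ref{bias}) for the others. This gives
\begin{equation}\label{affinity}
\mathbb E_{y_t}\tr\big(\tau_0^{1/2}g\,\tau_1^{1/2}g\big)\le2\epsilon\sqrt{\tr\tau_0\,\tr\tau_1}\le\epsilon(\tr\tau_0+\tr\tau_1).
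\end{equation}

Let $Q_0$ be the projection onto the span of the eigenvectors of $\tau_0-g\tau_1g$ with positive eigenvalue, and let $Q_1=I-Q_0$. Both commute with $\mathcal A$. The Powers--St{\o}rmer inequality \cite{PoS} states that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for positive semidefinite $A$ and $B$. It yields
\begin{align}
\tr(Q_1\tau_0)+\tr(Q_0\,g\tau_1g)&=\tfrac12\big(\tr\tau_0+\tr\tau_1-\|\tau_0-g\tau_1g\|_1\big)\nonumber\\
&\le\tr\big(\tau_0^{1/2}g\,\tau_1^{1/2}g\big).\label{helstrom}
\end{align}

Let $Z=\prod_{s>t}(g_s^y)^{a_s}$, which depends only on $y$ and $b$. For $a$ with suffix $b$, define the projections
\[
F_{t,a}=ZQ_{a_t}Z,\qquad R_a=B_a^yP_aB_a^y .
\]
We have $B_a^y=Hg^{a_t}Z$ with $H\in\mathcal A$, and $H$ commutes with $Q_0$ and $Q_1$. Hence
\[
\|(I-F_{t,a})R_a\|_2^2=\tr\big((I-F_{t,a})R_a\big)=\tr\big(Q_{1-a_t}\,g^{a_t}P_ag^{a_t}\big).
\]
Summing over the $a$ with suffix $b$ gives $\tr(Q_1\rho_0)+\tr(Q_0g\rho_1g)$. Since $Q_0$, $Q_1$ and $g$ commute with $\mathcal A$, this equals the left side of (\ref{helstrom}). Now use (\ref{affinity}), sum over $b$, and average over the remaining entries of $y$. We obtain
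\begin{equation}\label{onebit}
\mathbb E_y\sum_a\|(I-F_{t,a})R_a\|_2^2\le\epsilon\Delta\qquad(t\in[m]).
\end{equation}

{\em Step 4: All bits.} By (\ref{onebit}), we can fix $y$ with $\sum_t\sum_a\|(I-F_{t,a})R_a\|_2^2\le m\epsilon\Delta$. Put $G_a=F_{1,a}F_{2,a}\cdots F_{m,a}$. The projection $F_{t,a}$ depends only on $a_t,\dots,a_m$, and its two values for $a_t=0,1$ add up to $I$. Summing over $a_1$, then over $a_2$, and so on, gives
\[
\sum_aG_a^*G_a=I .
\]
The identity $I-G_a=\sum_tF_{1,a}\cdots F_{t-1,a}(I-F_{t,a})$ shows that
\[
\sum_a\|(I-G_a)R_a\|_2^2\le m\sum_a\sum_t\|(I-F_{t,a})R_a\|_2^2\le m^2\epsilon\Delta=\Delta/4 .
\]
Since $\sum_a\|R_a\|_2^2=\Delta$, the triangle inequality gives $\sum_a\|G_aR_a\|_2^2\ge\Delta/4$.

Finally, let $\Pi$ be the projection onto $\sum_aB_a^yV_a$. The matrix $R_a$ is the projection onto $B_a^yV_a$, so $\Pi-R_a$ is positive semidefinite. Therefore
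\[
\frac\Delta4\le\sum_a\tr(G_aR_aG_a^*)\le\sum_a\tr(G_a\Pi G_a^*)=\tr\Pi=\dim\Big(\sum_aB_a^yV_a\Big).
\]
\hfill\IEEEQED

\section{Proof of Lemma \ref{round}}\label{app-round}
After adding zero subspaces, index the members of $\cV$ by pairs $(\gamma,a)$, where $\gamma\in[\lceil k/2^m\rceil]$ and $a\in\{0,1\}^m$. Take the matrices $B_a^y$ of Lemma \ref{merge} and a generic array $T=(T_{\gamma j}(l,y))$. Define
\begin{equation}\label{M0}
M^0_{(\gamma,a),j}(l)=\sum_{y\in[D]}T_{\gamma j}(l,y)\,B_a^y(l,l).
\end{equation}
Lemma \ref{special} gives a pair $(\cV^0,\cU^0)$ that is orthogonal under $M^0$. It has $\dim\cV^0=\dim\cV$, the family $\cU^0$ dominates $\phi w$, and $N_l(\cU^0)\le N_l(\cU)$.

For each member $V$ of $\cV^0$, choose $\Lambda$ to maximize $\dim V[\Lambda]-|\Lambda|/q$. Call $V[\Lambda]$ the heavy part of $V$. Comparison with the empty set shows that its support has size at most $q\dim V[\Lambda]$. Choose a complement $V^\circ$ of $V[\Lambda]$ in $V$. For every $\Lambda'\subseteq X$,
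\[
\dim V^\circ[\Lambda']\le\dim V[\Lambda\cup\Lambda']-\dim V[\Lambda]\le|\Lambda'|/q ,
\]
so $V^\circ$ is $q$-light.

{\em Case 1: The heavy parts have total dimension at least $\frac12\dim\cV$.} In each group $\gamma$, keep only a heavy part of largest dimension, say the one with index $a(\gamma)$. These subspaces form $\cV'$, and we put $\cU'=\cU^0$. The gains $M^0_{(\gamma,a(\gamma)),j}(l)$ are nonzero integer linear forms in pairwise disjoint sets of entries of $T$. They are therefore generic, and the pair is aligned. Outcome (a) holds.

{\em Case 2: The light parts have total dimension at least $\frac12\dim\cV$.} Define subspaces of $\C^{X\times[D]}$ by
\[
V'_\gamma=\sum_a\big\{(B_a^yv)_{y\in[D]}:v\in V^\circ_{\gamma,a}\big\},\qquad U'_j=\big\{(u)_{y\in[D]}:u\in U_j^0\big\}.
\]
By (\ref{M0}), these families are orthogonal under the generic array $T$. Puncturing $V'_\gamma$ to $X\times\{y\}$ gives $\sum_aB_a^yV^\circ_{\gamma,a}$. By Lemma \ref{merge}, $\dim V'_\gamma\ge\frac14\sum_a\dim V^\circ_{\gamma,a}$. Hence $\dim\cV'\ge\frac18\dim\cV$.

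Let $\Lambda'\subseteq X\times[D]$ have image $\Lambda$ in $X$. Then
\[
\dim\cU'|_{\Lambda'}=\dim\cU^0|_\Lambda\ge\phi w(\Lambda)\ge(\phi/D)\,w(\Lambda').
\]
Also $N_{(l,y)}(\cU')=N_l(\cU^0)$. Outcome (b) holds.\hfill\IEEEQED

\section{Proof of Lemma \ref{regular}}\label{app-regular}
Consider the nonincreasing function
\[
\Phi(t)=\max_{\emptyset\ne Y\subseteq X}\frac{\dim\cV[Y]-tN(Y)}{w(Y)},
\]
and put $t_k=k/(2hq)$ for $0\le k\le h$. We have $\Phi(t_0)\le K$. Taking $Y=X$ shows that $\Phi(t_h)\ge\mu/2\ge1$. Since $2^h\ge K$, some $k\in[h]$ satisfies $\Phi(t_{k-1})\le2\Phi(t_k)$.

Let $t=t_k$ and $\phi=\Phi(t)\ge\mu/2$, and let $Y$ attain the maximum at $t$. Then
\[
\phi w(Y)+\frac{N(Y)}{2hq}=\dim\cV[Y]-t_{k-1}N(Y)\le2\phi w(Y),
\]
which is the bound on $N(Y)$.

Every $Y'\subseteq Y$ satisfies $\dim\cV[Y']\le\phi w(Y')+tN(Y')$, with equality for $Y'=Y$. By (\ref{nullity}), for $\Lambda\subseteq Y$,
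\[
\dim(\cV[Y])|_\Lambda=\dim\cV[Y]-\dim\cV[Y\setminus\Lambda]\ge\phi w(\Lambda)+tN(\Lambda).
\]
\hfill\IEEEQED

\section{Proof of Theorem \ref{thm1}}\label{app-thm1}
{\em Parameters.} Put
\[
\lambda=\log(KL),\qquad\ell=9+5\lceil\log\lambda\rceil,\qquad m=\big\lceil\ell\sqrt{\log K}\,\big\rceil,\qquad E=2^m .
\]
Since $\lambda\ge2$, we have $14\le\ell\le19\log\lambda$. If $\ell>\sqrt{\log K}$, the theorem follows from $R\le K\le2^{\ell\sqrt{\log K}}$. If $E\le3C_1$, then $K$ is bounded by an absolute constant, and the theorem again follows from $R\le K$. So assume that $\ell\le\sqrt{\log K}$ and $E>3C_1$. Then $\ell^2\le m\le\lambda$.

Let $n=LE^4$. Then $\log n\le5\lambda$ and $2^\ell\ge512\lambda^5\ge64m^4\log n$, so (\ref{params}) holds with $D=2^{\ell^2}$ and $q=2^{5m+4}$. Let $r_0=\lceil(\log K)/m\rceil$ and $h=\lceil\log K\rceil$. We have $r_0\ell^2\le\ell\sqrt{\log K}+\ell^2\le2m$, $h\le m^2$ and $m\ge196$. Consequently
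\begin{equation}\label{units}
D^{r_0}\le E^2,\qquad8^{r_0}\le E,\qquad4hq\le E^7,\qquad h+1\le E,\qquad\log(2n)\le E .
\end{equation}
We will show that $R<8E^{19}+1$. This proves the theorem, because $8E^{19}+1\le2^{20m}$ and $m\le38\sqrt{\log K}\log\lambda$.

{\em Claim.} Let $(\cV,\cU)$ be aligned on a nonempty set $X$ with $|X|\le LE^2$, and let each family have at most $K$ members. Let $w$ be a vector of positive integers. Suppose that $\cU$ dominates $\phi w$, where $\phi\ge E^2$ is a power of $2$, and that $\dim\cV\ge\mu w(X)$ with $\mu>E^3$. Then for some $r<r_0$ there is an aligned pair $(\cV',\cU')$ on $X'=X\times[D]^r$, with at most $K$ members in each family, such that:
\begin{itemize}
\item $\dim\cV'\ge\mu E^{-5}w(X')$ and $\sigma(\cV')\le q\dim\cV'$;
\item $\cU'$ dominates $(\phi/D^r)w$, and $N_{l'}(\cU')\le N_l(\cU)$ whenever $l'$ is a copy of $l$.
\end{itemize}

To prove the claim, apply Lemma \ref{round} repeatedly, and stop at the first outcome (a). During the first $r_0$ applications, (\ref{units}) shows that the coordinate sets have size at most $n$ and that the numbers $\phi/D^r$ are integers.

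After $r$ outcomes (b), the first family has dimension at least $\mu(8D)^{-r}w(X\times[D]^r)$. For $r=r_0$, this exceeds the number of coordinates. But the family would then have at most one member, which is impossible. So outcome (a) occurs after $r<r_0$ outcomes (b). The claim follows from $(8D)^r2^{m+1}\le E^5$.

Now suppose that $R\ge8E^{19}+1$. Lemma \ref{reduce} gives an aligned pair on a set $X_0$ with $|X_0|\le L$, in which $\cU$ dominates $E^{19}\one$ and $\dim\cV\ge E^{19}|X_0|$.

{\em Step 1: Merging the sources.} Apply the claim with $w=\one$. We get an aligned pair $(\cV_1,\cU_1)$ on a set $X_1$ with $|X_1|\le LE^2$. The family $\cU_1$ dominates $E^{17}\one$, and
\[
\dim\cV_1\ge E^{14}|X_1|,\qquad\sigma(\cV_1)\le q\dim\cV_1 .
\]

{\em Step 2: Choosing the weights.} Apply Lemma \ref{regular} to $\cV_1$ with unit weights. It gives $Y_1$, $\phi\ge E^{14}/2$ and $t$. Write $N_l=N_l(\cV_1)$. Let $\phi_1$ be the largest power of $2$ not exceeding $\phi$, so that $\phi_1\ge E^{14}/2$. Define
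\[
w_l=1+\lfloor tN_l/\phi\rfloor\qquad(l\in Y_1).
\]
The family $\cV_1[Y_1]$ dominates $\phi\one+tN$, and hence it dominates $\phi_1w$. By Lemma \ref{regular} and (\ref{units}),
\[
N_l\le\frac\phi t\,w_l\le4hq\,\phi_1w_l\le E^7\phi_1w_l,\qquad w(Y_1)\le|Y_1|+\frac t\phi N(Y_1)\le(1+h)|Y_1|\le E|Y_1| .
\]
The pair $(\cV_1[Y_1],\cU_1|_{Y_1})$ is aligned, and $\dim\cU_1|_{Y_1}\ge E^{17}|Y_1|\ge E^{16}w(Y_1)$.

{\em Step 3: Merging the destinations.} Apply the claim to this pair, with the two families exchanged and with the weights $w$. We get an aligned pair $(\cV_2,\cU_2)$ on a set $X_2$ with $|X_2|\le n$. The family $\cV_2$ dominates $\phi_2w$, where $\phi_2=\phi_1/D^r$ is an integer and $\phi_2\ge\phi_1/E^2\ge E^{12}/2$. Moreover,
\[
N_l(\cV_2)\le E^9\phi_2w_l,\qquad\dim\cU_2\ge E^{11}w(X_2),\qquad\sigma(\cU_2)\le q\dim\cU_2 .
\]

{\em Step 4: The contradiction.} Apply Lemma \ref{regular} to $\cU_2$ with the weights $w$. It gives a nonempty set $Y$ and a number $\psi\ge E^{11}/2$. Put $\psi_2=\lfloor\psi\rfloor$, so that $\psi_2\ge\psi/2$ and $\psi_2\ge E^{10}$. The pair $(\cV_2|_Y,\cU_2[Y])$ is aligned. Its families dominate $\phi_2w$ and $\psi_2w$, and
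\[
\sigma(\cV_2|_Y)\le E^9\phi_2\,w(Y),\qquad\sigma(\cU_2[Y])\le4hq\,\psi_2\,w(Y)\le E^7\psi_2\,w(Y).
\]
Also $|Y|\log(2|Y|)\le E\,w(Y)$. Lemma \ref{support} now gives
\[
\phi_2\psi_2\le C_1(E^9\phi_2+E^7\psi_2+E)\le3C_1E^9\max(\phi_2,\psi_2).
\]
Thus $\min(\phi_2,\psi_2)\le3C_1E^9<E^{10}$. This contradicts the lower bounds on $\phi_2$ and $\psi_2$.\hfill\IEEEQED

\section{Proof of Corollary \ref{cor3}}\label{app-cor3}
Consider the set of complex cross gains for which some direct gains and some linear scheme give a sum rate above $R^*(K,L)$. There are finitely many possible tuples $(d_1,\dots,d_K)$. So this set is defined by a first-order formula with integer coefficients, and by quantifier elimination it is constructible over $\mathbb Q$ \cite[Ch.~3]{Mar}. By Theorem \ref{thm1}, it contains no generic point. Hence it lies in the zero set of a nonzero integer polynomial $f$.

The statement that every such scheme forces $f=0$ is a first-order sentence that is true over $\C$. It is therefore true over $\overline{\mathbb F}_p$ for all large $p$ \cite[Ch.~2]{Mar}. Take $p_0$ large enough that, in addition, $f$ is nonzero modulo every $p>p_0$.

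The polynomials $M_{ij}(\underline\varepsilon_l,\omega)$, for $i\ne j$ and $l\in[L]$, are algebraically independent, because different blocks use disjoint variables. Substituting them into $f$ gives a nonzero polynomial in the LECs. By the Schwartz--Zippel lemma, it vanishes at random LECs from $\mathbb F_{p^s}$ with probability $O(p^{-s})$.\hfill\IEEEQED

\end{document}
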